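\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Szeg\H{o} Asymptotics: A Short Proof]{Szeg\H{o} Asymptotics for Finite Gap\\Jacobi Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
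\keywords{Szeg\H{o} asymptotics, isospectral torus, Hilbert--Schmidt perturbations, perturbation determinants}
\subjclass[2020]{42C05, 47B36, 47A55}

\begin{abstract}
Let $\fre\subset\bbR$ be a finite gap set and let $J$ be a square summable perturbation of a point in its isospectral torus. Christiansen, Simon, and Zinchenko proved that the orthonormal polynomials for $J$ have Szeg\H{o} asymptotics off the real axis if the Fourier sums of the perturbation converge on the frequency module of $\fre$ and obey a subexponential bound. We give a short proof of this theorem, based on the formula for the derivative of a determinant and one resolvent identity. It needs no transfer matrices, Jost solutions, covering maps, or asymptotic theory of difference equations. We also show by an example that the converse of the theorem is false.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

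Consider a subset of the real line with $\ell$ gaps,
\begin{equation} \label{1.1}
\fre=[\alpha_1,\beta_1]\cup\dots\cup[\alpha_{\ell+1},\beta_{\ell+1}],
\qquad \alpha_1<\beta_1<\alpha_2<\dots<\beta_{\ell+1}
\end{equation}
Its isospectral torus, $\calT_\fre$, consists of the two-sided Jacobi matrices
\begin{equation} \label{1.2}
(\ti Ju)_n=\ti a_nu_{n+1}+\ti b_nu_n+\ti a_{n-1}u_{n-1},
\qquad u\in\ell^2(\bbZ)
\end{equation}
that have spectrum $\fre$ and are reflectionless there; see \cite{CSZ1,Te}. Jacobi parameters $\{a_n,b_n\}_{n=1}^\infty$, with $a_n>0$ and $b_n\in\bbR$, determine orthonormal polynomials through $p_{-1}=0$, $p_0=1$, and
\begin{equation} \label{1.3}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x)
\end{equation}
We write $\ti p_n$ for the polynomials belonging to $\{\ti a_n,\ti b_n\}_{n=1}^\infty$ and put
\begin{equation} \label{1.4}
\delta a_n=a_n-\ti a_n,\qquad \delta b_n=b_n-\ti b_n,\qquad n\geq1
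\end{equation}
One says that Szeg\H{o} asymptotics holds at $x$ if $p_n(x)/\ti p_n(x)$ tends to a finite nonzero limit. For one interval, Damanik--Simon found exactly which perturbations have this property.

\begin{theorem}[\cite{DS}] \label{T1.1}
Let $\ti a_n\equiv1$, $\ti b_n\equiv0$, and assume $a_n\to1$, $b_n\to0$. Szeg\H{o} asymptotics holds locally uniformly on $\bbC\setminus\bbR$ and near $\infty$ if and only if $\{a_n-1\}$ and $\{b_n\}$ lie in $\ell^2$ and the series $\sum(a_n-1)$ and $\sum b_n$ converge.
\end{theorem}

Christiansen--Simon--Zinchenko extended the ``if'' part to every finite gap set. With $\rho_\fre$ the equilibrium measure of $\fre$, set $\omega_j=\rho_\fre([\alpha_1,\beta_j])$ and $\bm\omega=(\omega_1,\dots,\omega_\ell)$. The numbers $\kk\cdot\bm\omega$, $\kk\in\bbZ^\ell$, form the frequency module of $\fre$. The purpose of this note is to give a short proof of their result:

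\begin{theorem}[{\cite[Thm.~1.2]{CSZ3}}] \label{T1.2}
Let $\ti J\in\calT_\fre$ and let $\{a_n,b_n\}_{n=1}^\infty$ be Jacobi parameters with the following three properties.
\begin{enumerate}
\item[\rm(a)] The perturbation is square summable:
\begin{equation} \label{1.5}
\sum_{n=1}^\infty\bigl(\abs{\delta a_n}^2+\abs{\delta b_n}^2\bigr)<\infty
\end{equation}
\item[\rm(b)] For each $\kk\in\bbZ^\ell$, both of the series
\begin{equation} \label{1.6}
\sum_{n=1}^\infty e^{2\pi i(\kk\cdot\bm\omega)n}\delta a_n,
\qquad
\sum_{n=1}^\infty e^{2\pi i(\kk\cdot\bm\omega)n}\delta b_n
\end{equation}
converge, not necessarily absolutely.
\item[\rm(c)] For each $\eps>0$ there is a $C_\eps$ such that for all $N$ and $\kk$,
\begin{equation} \label{1.7}
\biggl|\sum_{n=1}^N e^{2\pi i(\kk\cdot\bm\omega)n}\delta a_n\biggr|
+\biggl|\sum_{n=1}^N e^{2\pi i(\kk\cdot\bm\omega)n}\delta b_n\biggr|
\leq C_\eps e^{\eps\abs{\kk}}
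\end{equation}
\end{enumerate}
Then $p_n(x)/\ti p_n(x)$ converges to a finite nonzero limit at every $x\in\bbC\setminus\bbR$.
\end{theorem}

The only earlier proof we know is the one in \cite{CSZ3}. It describes two solutions of the unperturbed recursion by means of the covering map and Jost solutions of \cite{CSZ1} and the polynomial asymptotics of \cite{CSZ2}. These are used to bring the perturbed transfer matrices to nearly diagonal form. Coffman's theorem \cite{Co} on $\ell^2$ perturbations of difference systems then leaves two possible growth rates for $p_n$, one of which has to be excluded.

All of these steps can be avoided, because the ratio $p_n/\ti p_n$ can be handled without knowing how either polynomial behaves. It is a quotient of determinants, so its logarithm is essentially the integral of a trace. One resolvent identity, \eqref{2.6} below, splits this trace into a term linear in the perturbation, a term that converges, and a term that tends to zero. This works for a general background $\ti J$ and uses only (a). Hypotheses (b) and (c) then make the linear term converge. The only thing we need to know about $\calT_\fre$ is the classical fact, also used in \cite{CSZ3}, that $\ti a_n$ and $\ti b_n$ are real analytic quasiperiodic sequences with frequency vector $\bm\omega$.

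The use of determinants in this subject goes back to Jost--Pais \cite{JP}; for Jacobi matrices and their truncations, see Killip--Simon \cite[Sect.~2]{KS}. The closest precedent for our argument is the second of the three proofs of sufficiency in Theorem~\ref{T1.1}, given in \cite[Sect.~6]{DS}. There, renormalized determinants are used to build a Jost function over the free background, and the asymptotics of the decaying solution is then transferred to $p_n$. We borrow the idea of removing the linear term from the logarithm of a determinant. Integration over a coupling constant is also a standard device in the theory of trace formulas; see, e.g., \cite{Ko}. What we add is the direct comparison of the truncated resolvent with the \emph{whole-line} resolvent of $\ti J$, which inherits quasiperiodicity from $\ti J$ at no cost. The Fourier expansion that ends the proof is the idea of \cite[Lemma~2.3]{CSZ3}; we give that short argument in full.

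Section~\ref{s2} contains the whole proof. Section~\ref{s3} has two examples. The second shows that Szeg\H{o} asymptotics does not imply (b), so the converse of Theorem~\ref{T1.2} suggested in \cite[Sect.~1]{CSZ3} fails.

\section{Szeg\H{o} Asymptotics} \label{s2}

Fix $x\in\bbC\setminus\bbR$. Let $\{e_j\}_{j\in\bbZ}$ be the standard basis of $\ell^2(\bbZ)$ and write $T_{j,k}=\langle e_j,Te_k\rangle$ for the entries of an operator $T$. We set
\begin{equation} \label{2.1}
G=(x-\ti J)^{-1}
\end{equation}
Since $\ti J$ is a symmetric matrix, $G_{j,k}=G_{k,j}$.

We use three textbook facts about the trace norm $\norm{\cdot}_1$ and the Hilbert--Schmidt norm $\norm{\cdot}_2$ (see \cite[Chaps.~2--3]{Si}): $\norm{ST}_1\leq\norm{S}_2\norm{T}_2$; $\abs{\Tr(ST)}\leq\norm{S}\,\norm{T}_1$; and the finite rank operators are dense in the trace class.

\begin{theorem} \label{T2.1}
Let $\ti J$ be any bounded two-sided Jacobi matrix with $\inf_n\ti a_n>0$, and let $\{a_n,b_n\}_{n=1}^\infty$ obey \eqref{1.5}. Define
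\begin{equation} \label{2.2}
S_n(x)=\sum_{j=1}^n\Bigl[\bigl(\ti a_j^{-1}+2G_{j,j+1}\bigr)\delta a_j+G_{j,j}\,\delta b_j\Bigr]
\end{equation}
Then $e^{S_n(x)}p_n(x)/\ti p_n(x)$ has a finite nonzero limit as $n\to\infty$.
\end{theorem}

\begin{proof}
Put $\delta a_j=\delta b_j=0$ for $j\leq0$, and let $V$ be the operator of the form \eqref{1.2} with coefficients $\delta a_j,\delta b_j$. By \eqref{1.5}, $V$ is Hilbert--Schmidt. For $0\leq t\leq1$, let $J_t=\ti J+tV$ and let $J_{t,n}$ be its $n\times n$ block with indices $1,\dots,n$. Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let $R_n=R_n(t)$ be $(x-J_{t,n})^{-1}$, extended by zero to $\ell^2(\bbZ)$. By selfadjointness,
\begin{equation} \label{2.3}
\norm{R_n}\leq\abs{\Ima x}^{-1},\qquad \norm{G}\leq\abs{\Ima x}^{-1}
\end{equation}

Expanding along the last row and comparing with \eqref{1.3} gives the familiar formula $\det(x-J_{1,n})=a_1\cdots a_n\,p_n(x)$, and likewise $\det(x-J_{0,n})=\ti a_1\cdots\ti a_n\,\ti p_n(x)$. The logarithmic derivative of $\det(x-J_{t,n})$ with respect to $t$ is $-\Tr(R_nV)$. Hence
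\begin{equation} \label{2.4}
\frac{p_n(x)}{\ti p_n(x)}
=\exp\biggl(-\sum_{j=1}^n\log\frac{a_j}{\ti a_j}-\int_0^1\Tr(R_nV)\,dt\biggr)
\end{equation}

The operator $R_n(x-J_t)$ fixes $e_1,\dots,e_n$. It sends $e_0$ to $-\ti a_0R_ne_1$, sends $e_{n+1}$ to $-(\ti a_n+t\,\delta a_n)R_ne_n$, and annihilates every other $e_j$. Let $E_{j,k}$ be the matrix whose only nonzero entry is a $1$ in position $(j,k)$. Since $x-\ti J=(x-J_t)+tV$, we obtain
\begin{equation} \label{2.6}
R_n(x-\ti J)=\Pi_n+R_n(tV-\ti a_0E_{1,0})-(\ti a_n+t\,\delta a_n)R_nE_{n,n+1}
\end{equation}
Multiply on the right by $GV$ and take traces; all terms have finite rank. With $K_t=(tV-\ti a_0E_{1,0})GV$, the result is
\begin{equation} \label{2.7}
\begin{split}
\Tr(R_nV)&=\Tr(\Pi_nGV)+\Tr(R_nK_t)\\
&\qquad-(\ti a_n+t\,\delta a_n)(GVR_n)_{n+1,n}
\end{split}
\end{equation}
We look at the three terms in turn.

The first does not depend on $t$. By the symmetry of $G$,
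\begin{equation} \label{2.8}
\Tr(\Pi_nGV)=\sum_{j=1}^n\bigl(2G_{j,j+1}\,\delta a_j+G_{j,j}\,\delta b_j\bigr)-G_{n,n+1}\,\delta a_n
\end{equation}
and $G_{n,n+1}\,\delta a_n\to0$.

For the second, note that $R_n$ converges strongly for each $t$. Indeed, $R_ne_j=0$ for $j\leq0$. If $J_t^+$ is the compression of $J_t$ to $\ell^2(\{1,2,\dots\})$ and $f$ is a finitely supported vector in that space, then $R_n(x-J_t^+)f=f$ for large $n$. The vectors $(x-J_t^+)f$ are dense in that space because $x-J_t^+$ is invertible, so \eqref{2.3} gives strong convergence. It follows that $\Tr(R_nK)$ converges for every finite rank $K$ and then, by \eqref{2.3} and density, for every trace class $K$. Now $K_t$ is independent of $n$ and
\begin{equation} \label{2.9}
\norm{K_t}_1\leq\bigl(\norm{V}_2+\ti a_0\bigr)\norm{G}\,\norm{V}_2
\end{equation}
So $\Tr(R_nK_t)$ converges for each $t$ and is bounded uniformly in $n$ and $t$. By dominated convergence, $\int_0^1\Tr(R_nK_t)\,dt$ has a finite limit.

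The third term tends to zero uniformly in $t$, since $\ti a_n+t\,\delta a_n$ is bounded and, $VG^*$ being Hilbert--Schmidt,
\begin{equation} \label{2.10}
\abs{(GVR_n)_{n+1,n}}\leq\abs{\Ima x}^{-1}\norm{VG^*e_{n+1}}\to0
\end{equation}

Finally, $\log(a_j/\ti a_j)-\delta a_j/\ti a_j=O(\abs{\delta a_j}^2)$ is summable. Thus the exponent in \eqref{2.4} is $-S_n(x)$ plus a convergent sequence.
\end{proof}

To deduce Theorem~\ref{T1.2}, we must show that $S_n(x)$ converges. Let $\bbT^\ell=\bbR^\ell/\bbZ^\ell$, a single point if $\ell=0$. Call a sequence \emph{analytic quasiperiodic} if it has the form $F(n\bm\omega)$ with $F\colon\bbT^\ell\to\bbC$ real analytic. The classical parametrization of the isospectral torus (\cite[Thm.~9.4]{Te}, \cite[Cor.~6.4]{CSZ1}) says that for each $\ti J\in\calT_\fre$ there are real analytic functions $A\colon\bbT^\ell\to(0,\infty)$ and $B\colon\bbT^\ell\to\bbR$ with
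\begin{equation} \label{2.11}
\ti a_n=A(n\bm\omega),\qquad \ti b_n=B(n\bm\omega),\qquad n\in\bbZ
\end{equation}
In particular, $\ti J$ is bounded and $\inf_n\ti a_n>0$.

\begin{lemma} \label{L2.2}
If \eqref{2.11} holds, then the sequences $\ti a_n^{-1}$, $G_{n,n}$, and $G_{n,n+1}$ are analytic quasiperiodic.
\end{lemma}

\begin{proof}
For $\ti a_n^{-1}$, take $F=1/A$. For $\theta\in\bbT^\ell$, let $H(\theta)$ be the two-sided Jacobi matrix with parameters $A(\theta+n\bm\omega)$, $B(\theta+n\bm\omega)$. By compactness of $\bbT^\ell$, the functions $A$ and $B$ extend to bounded holomorphic functions on a strip about $\bbR^\ell$. The Cauchy estimates at the points $\theta+n\bm\omega$ are therefore uniform in $n$, so $H(\theta)$ is real analytic in operator norm. Since $H(\theta)$ is selfadjoint, $x-H(\theta)$ is invertible, and by the Neumann series the inverse is real analytic too. Finally, $H(n\bm\omega)$ is $\ti J$ shifted by $n$ sites, so
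\[
G_{n,n+m}=F_m(n\bm\omega),\qquad
F_m(\theta)=\bigl\langle e_0,(x-H(\theta))^{-1}e_m\bigr\rangle
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The Fourier coefficients of a real analytic function $F$ on $\bbT^\ell$ satisfy $\abs{\widehat F(\kk)}\leq Ce^{-2\eps\abs{\kk}}$ for some $C,\eps>0$. Thus
\begin{equation} \label{2.12}
\sum_{n=1}^N F(n\bm\omega)\,\delta a_n
=\sum_{\kk\in\bbZ^\ell}\widehat F(\kk)\sum_{n=1}^N e^{2\pi i(\kk\cdot\bm\omega)n}\delta a_n
\end{equation}
The term with index $\kk$ converges as $N\to\infty$ by (b), and it is bounded by $CC_\eps e^{-\eps\abs{\kk}}$ by (c). By dominated convergence, \eqref{2.12} has a finite limit, and the same holds with $\delta b_n$ in place of $\delta a_n$. By Lemma~\ref{L2.2}, $S_N(x)$ is a sum of three such expressions, so it converges. Theorem~\ref{T2.1} now shows that $p_n(x)/\ti p_n(x)$ has a finite nonzero limit.
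\end{proof}

\begin{remark}
The bounds in the proof of Theorem~\ref{T2.1} are uniform on each set $\{\abs{\Ima x}\geq\eta\}$, $\eta>0$. By Vitali's theorem, the convergence in Theorem~\ref{T2.1} is therefore locally uniform on $\bbC\setminus\bbR$. Moreover, since $S_{n+1}-S_n\to0$, the sequence $e^{S_n}$ has a finite nonzero limit only if $S_n$ converges. So, given \eqref{1.5}, convergence of $S_n(x)$ is necessary as well as sufficient for Szeg\H{o} asymptotics at $x$.
\end{remark}

\section{Examples} \label{s3}

We close by computing $S_n$ for two backgrounds. Neither example is needed for the proof above.

\begin{example} \label{E3.1}
Let $\ti a_n\equiv1$, $\ti b_n\equiv0$, and write $x=z+z^{-1}$ with $\abs{z}<1$. Then $G_{j,k}=z^{\abs{j-k}}/(z^{-1}-z)$, so
\begin{equation} \label{3.1}
S_n(x)=\frac{1}{z^{-1}-z}\biggl(x\sum_{j=1}^n(a_j-1)+\sum_{j=1}^nb_j\biggr)
\end{equation}
The two sums are real and $x$ is not, so $S_n(x)$ converges exactly when both sums do. These are the two series of Theorem~\ref{T1.1}.
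\end{example}

When there is a gap, $S_n$ may converge although (b) fails.

\begin{example} \label{E3.2}
Let $\ti a_n\equiv1$ and $\ti b_n=(-1)^n$. This matrix has period two and discriminant $x^2-3$, so it lies in the isospectral torus of
\begin{equation} \label{3.2}
\fre=[-\sqrt5,-1]\cup[1,\sqrt5\,]
\end{equation}
By symmetry, $\omega_1=\frac12$. Take
\begin{equation} \label{3.3}
\delta a_n=\frac{(-1)^n}{n+1},\qquad \delta b_n=0
\end{equation}
Then $a_n>0$ and \eqref{1.5} holds. For each $j$, the reflection $k\mapsto2j-k$ preserves $\ti J$, and so $G_{j,j+1}=G_{j,j-1}=G_{j-1,j}$. Thus $G_{j,j+1}$ does not depend on $j$, and
\begin{equation} \label{3.4}
S_n(x)=(1+2G_{0,1})\sum_{j=1}^n\frac{(-1)^j}{j+1}
\end{equation}
converges locally uniformly on $\bbC\setminus\bbR$. By Theorem~\ref{T2.1} and the remark above, Szeg\H{o} asymptotics holds locally uniformly there. But for $\kk=1$, the first series in \eqref{1.6} is $\sum_n1/(n+1)$, which diverges. Hence Szeg\H{o} asymptotics does not imply (b), even for square summable perturbations of a periodic background.
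\end{example}

\end{document}
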